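\documentclass[10pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A short construction of singular vectors\\ on polynomial curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction and main results}

\subsection{Uniform Diophantine exponents}

Write $\|x\|$ for the distance from $x$ to $\mathbb Z$. To a vector
$\pmb\xi=(\xi_1,\xi_2)\in\mathbb R^2$ one attaches the functions
$$
\psi(t)=\min_{0<q\le t}\ \max_{j=1,2}\|q\xi_j\|,\qquad
\psi^*(t)=\min_{0<\max(|m_1|,|m_2|)\le t}\|m_1\xi_1+m_2\xi_2\|,
$$
where $q,m_1,m_2$ are integers. The uniform exponent $\hat\omega^*(\pmb\xi)$ is the supremum
of all $\gamma$ with $\psi^*(t)=O(t^{-\gamma})$ as $t\to\infty$, and $\hat\omega(\pmb\xi)$ is
obtained from $\psi$ in the same way. If $1,\xi_1,\xi_2$ are linearly independent over
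$\mathbb Q$, then $\hat\omega=1-1/\hat\omega^*$ by a theorem of Jarn\'{\i}k \cite{J}.
Dirichlet's theorem gives $\hat\omega^*\ge2$. A vector with $\hat\omega^*>2$ is {\it singular}
in the sense of Khintchine \cite{Kh}, which means that $t^2\psi^*(t)\to0$.

\subsection{A real number and its cube}

Lozier and Roy \cite{LR} proved that $\hat\omega((\xi,\xi^3))\le 2(9+\sqrt{11})/35$ whenever
$1,\xi,\xi^3$ are linearly independent over $\mathbb Q$. In the opposite direction,
Moshchevitin \cite{M} recently obtained the following result.

\begin{thm}\label{T1}
For some transcendental number $\xi$ one has
$\hat\omega^*((\xi,\xi^3))\ge\frac{4+\sqrt7}{3}$.
\end{thm}

For simultaneous approximation this reads $\hat\omega((\xi,\xi^3))\ge\frac{\sqrt7-1}{3}$.

\subsection{General polynomial curves}

For an integer $d\ge3$ and a real $\tau>2d-2$ let
\begin{equation}\label{om}
\omega_d(\tau)=\min\left\{\frac{\tau^2}{(d-1)(\tau+1)},\ \ \frac{\tau+1}{d},\ \
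2+\frac{d-2}{\tau-d+2},\ \ 2+\frac2\tau-\frac{d-1}{\tau^2}\right\},
\end{equation}
and let $\omega_d=\sup_{\tau>2d-2}\omega_d(\tau)$. The continuous function (\ref{om}) is at most
$2$ for $\tau\le 2d-1$, exceeds $2$ for large $\tau$, and tends to $2$ at infinity. Hence
the supremum is attained, and $\omega_d>2$.

Our purpose is to give a short proof of the main theorem of \cite{M}.

\begin{thm}\label{T2}
For every $f\in\mathbb Q[t]$ of degree $d\ge3$ there is a transcendental number $\xi$ with
$$
\hat\omega^*((\xi,f(\xi)))\ge\omega_d .
$$
In fact, every non-empty open interval contains uncountably many such $\xi$.
\end{thm}

Theorem \ref{T1} is a special case. Indeed, for $d=3$ and $\tau=3+\sqrt7$ the two middle terms
in (\ref{om}) equal $\frac{4+\sqrt7}{3}=2.215\ldots$, and the other two are $2.398\ldots$ and
$2.291\ldots$

\medskip
\noindent{\bf Remark 1.}
The exponent is exactly that of \cite[Theorem 2]{M}. The possibility of getting uncountably many
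$\xi$ is pointed out in \cite[Remark 1]{M}. Here uncountability takes the place of Roth's
theorem in the proof of transcendence.

\medskip
\noindent{\bf Remark 2.}
Singular vectors with $1,\xi_1,\xi_2$ linearly independent over $\mathbb Q$ were found earlier
by Roy on the parabola \cite{R1} and on other conics defined over $\mathbb Q$ \cite{R2}.
For analytic manifolds of dimension at least two, see Kleinbock, Moshchevitin and Weiss \cite{KMW}.

\subsection{Idea of the construction}

The geometric scheme is taken from \cite{M}. The number $\xi$ is a limit of fractions
$p_\nu/q_\nu$, with $q_{\nu+1}$ of size about $q_\nu^\tau$. Each fraction gives three rational
lines $A_\nu,F_\nu,B_\nu$ through the corresponding point of the curve $(t,f(t))$. A fourth line
$W_\nu$ fills the gap between $B_\nu$ and $A_{\nu+1}$. The shape of all four, and the way they
lead to the four terms of (\ref{om}), are as in \cite{M}.

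The difficulty lies in the existence of $W_\nu$. Two unknowns have to satisfy two divisibility
conditions, and a certain linear combination of them has to be unusually small. In \cite{M} this
problem is solved in integers at every step of a continued fraction. That requires a system of
congruences for the partial quotient, control of the primes dividing $d(d-1)(d-2)$, and a
separate argument to show that a residue modulo $q_\nu^{d-1}$ is small
\cite[Sections 3.1 and 3.2]{M}. Two changes make this work unnecessary.

First, we solve the problem only once, in $\mathbb Q[x,y]$. Divisibility becomes vanishing at
the point $(1,0)$, and smallness becomes a bound for the degree. No more than two of the three
conditions concern terms of any given degree, so we meet only $2\times2$ linear systems. To return
to numbers, we substitute a multiple of $(p_\nu,q_\nu)$ which is congruent to $(1,0)$ modulo $q_\nu$.
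This rescaling comes from the proof of \cite[Lemma 9]{M}, where it serves to bound the residue.
Here it produces the next fraction itself.

Second, we give up continued fractions and let the determinants $p_\nu q_{\nu-1}-q_\nu p_{\nu-1}$
absorb the denominators that appear. Their logarithms are $O((2d-2)^\nu)$, while
$\log q_\nu\gg\tau^\nu$, so they do not affect the exponent. As a result, we need no
coprimality conditions and solve no congruences during the induction.

\subsection{Structure of the paper}

Section \ref{S2} contains the polynomial lemma and the definition of $\xi$. It ends with
Theorem \ref{T3}, from which Theorem \ref{T2} follows. In Section \ref{S3} we estimate the four
vectors and prove Theorem \ref{T3}. None of the results quoted above is used in the proof.

\section{Construction of the number $\xi$}\label{S2}

\subsection{Polynomials $G$ and $H$}

Multiplying $f$ by a non-zero rational number does not change the exponent, so we take $f$ monic.
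Consider the binary forms
$$
\Phi_j(x,y)=\frac{y^{d-j}}{j!}\,f^{(j)}\!\left(\frac xy\right)\quad(j=0,1,2),\qquad
\Psi=x\Phi_1-\Phi_0 .
$$
Their degrees are $d-j$ and $d$, and $\Phi_j(1,0)=\binom dj$, $\Psi(1,0)=d-1$.
Let $I$ be the ideal of $\mathbb Q[x,y]$ generated by $x-1$ and $y$.

\begin{lemma}\label{L1}
There are $G,H\in\mathbb Q[x,y]$ with $H(1,0)=-1$ and $\deg H\le2d-3$ such that
\begin{align}
\Phi_1G+xH&\equiv d-1 \pmod{I^{d-1}},\label{c1}\\
\Psi G+x^2H&\equiv (d-2)x \pmod{I^{d}},\label{c2}\\
D:=\Phi_2G+(d-1)H&\quad\text{has degree at most } d-2.\label{c3}
\end{align}
\end{lemma}

\begin{proof}
Split all polynomials into homogeneous parts in the variables $x-1$ and $y$. Condition (\ref{c1})
concerns the parts of degree $n\le d-2$, condition (\ref{c2}) those of degree $n\le d-1$, and
condition (\ref{c3}) those of degree $n\ge d-1$. We choose the parts $G_n,H_n$ of $G,H$ by induction
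on $n$. Up to terms already chosen, the parts of degree $n$ of the three left-hand sides are
$$
dG_n+H_n,\qquad (d-1)G_n+H_n,\qquad \tbinom d2G_n+(d-1)H_n .
$$
For $n\le d-2$ only the first two are prescribed, and this system has determinant $1$.
For $n=0$ it gives $G_0=1$ and $H_0=-1$. For $n=d-1$ only the last two are prescribed, and the
determinant is $(d-1)^2-\binom d2=\binom{d-1}2\ne0$. For $n\ge d$ only the third is prescribed.
We then take $G_n=0$ and let $-(d-1)H_n$ be the part of degree $n$ of $\Phi_2G$. This part
vanishes for $n>(d-2)+(d-1)$.
\end{proof}

For example, if $f(t)=t^3$ and $v=x-1$, then
$$
G=1-2v+4v^2,\qquad H=-1+v-3v^2-6v^3,\qquad D=1-v .
$$

\subsection{Inductive definition of the fractions $p_\nu/q_\nu$}\label{S22}

Fix $\tau>2d-2$ and a compact interval $J$ of positive length on which $f''$ has no zeros.
Constants implied by $\ll$, $\asymp$ and $O$ will depend only on $f$ and $J$. We have
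\begin{equation}\label{phi2}
|\Phi_2(p,q)|\asymp q^{d-2}\qquad\text{for } q>0,\ p/q\in J .
\end{equation}
Let $N$ be a common denominator of the coefficients of $\Phi_2$ and $H$, and put
$$
k_1=1,\qquad k_{\nu+1}=Nk_\nu^{2d-2}.
$$
We construct fractions $r_\nu=p_\nu/q_\nu\in J$ with $q_\nu>0$, not necessarily reduced, such that
\begin{equation}\label{det}
p_\nu q_{\nu-1}-q_\nu p_{\nu-1}=k_\nu\qquad(\nu\ge1).
\end{equation}
Start with a reduced fraction $r_0$ in the interior of $J$ and an integer solution $p_1,q_1$
of (\ref{det}) with $q_1$ sufficiently large.

Suppose that $r_0,\dots,r_\nu$ have been constructed. From now on we usually omit the index $\nu$,
so that $p,q,r,k$ mean $p_\nu,q_\nu,r_\nu,k_\nu$. Put $e=q_{\nu-1}/k$. By (\ref{det}),
\begin{equation}\label{e}
ep-1=q\cdot\frac{p_{\nu-1}}{k},\qquad eq=q\cdot\frac{q_{\nu-1}}{k}.
\end{equation}
For an integer $m$ define
\begin{equation}\label{uw}
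u=eH(ep,eq)+mq^d\,\Phi_2(p,q),\qquad w=e^{d-1}G(ep,eq)-(d-1)mq^d .
\end{equation}
As $m$ varies, $u$ runs through an arithmetic progression with difference $\asymp q^{2d-2}$.
This difference is less than $q^\tau$, because $q\ge q_1$ is large. So we can choose $m$ to satisfy
whichever we like of the conditions
\begin{equation}\label{choice}
q^\tau\le u\le 2q^\tau\qquad\text{or}\qquad 5q^\tau\le u\le 6q^\tau .
\end{equation}

As a polynomial in $x-1$ and $y$, $N(H+1)$ has integer coefficients, no constant term, and degree at
most $2d-3$. Hence (\ref{e}) gives $Nk^{2d-3}(H(ep,eq)+1)\in q\mathbb Z$, and so
$a=k_{\nu+1}(u+e)/q$ is an integer. We define the next pair of integers by
$$
(p_{\nu+1},q_{\nu+1})=a\,(p,q)-\frac{k_{\nu+1}}{k}\,(p_{\nu-1},q_{\nu-1}).
$$
Then (\ref{det}) holds for $\nu+1$, and
\begin{equation}\label{step}
q_{\nu+1}=k_{\nu+1}u\ge q^\tau,\qquad r_{\nu+1}-r=\frac1{qu}.
\end{equation}
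In particular $0<r_{\nu+1}-r_0\le q_1^{-1}+\sum_{i=1}^{\nu}q_i^{-1-\tau}\le2/q_1$, so
$r_{\nu+1}\in J$. This completes the induction.

\medskip
Since $q_{\nu+1}u_{\nu+1}\ge u^2\ge2qu$, each difference in (\ref{step}) is at least twice the
next one. Thus the fractions increase to a limit $\xi\in J$, and
\begin{equation}\label{xi}
\frac1{qu}<\xi-r\le\frac2{qu}.
\end{equation}
Moreover, $\log k_{\nu+1}\le(2d-2)^\nu\log N$, whereas $\log q_\nu\ge\tau^{\nu-1}\log q_1$.
As $\tau>2d-2$, for $\nu\to\infty$ we get
\begin{equation}\label{growth}
k\le k_{\nu+1}=q^{o(1)},\qquad q_{\nu+1}=q^{\tau+o(1)},\qquad 0<e\le q^{1/\tau}.
\end{equation}

\begin{thm}\label{T3}
Every number $\xi$ constructed in this way satisfies
$\hat\omega^*((\xi,f(\xi)))\ge\omega_d(\tau)$.
\end{thm}

To deduce Theorem \ref{T2}, take $\tau$ with $\omega_d(\tau)=\omega_d$ and take $J$ inside the
given interval. By (\ref{xi}), the first option in (\ref{choice}) leads to
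$\xi-r>\frac12q^{-1-\tau}$ and the second to $\xi-r\le\frac25q^{-1-\tau}$, whatever is chosen later.
Both options are available at every step, so we obtain a continuum of different numbers $\xi$.
Only countably many of them are algebraic.

\section{Proof of Theorem \ref{T3}}\label{S3}

Throughout this section $\nu$ is large. The forms $\Phi_j$ and $\Psi$ are evaluated at $(p,q)$ unless
other arguments are shown, and $\delta=(d-1)/\tau<1$.

\subsection{Four vectors and their denominators}

We identify a vector $X=(x_0,x_1,x_2)$ with the polynomial $X(t)=x_0+x_1t+x_2f(t)$, and write
$|X|=\max_j|x_j|$ and $L(X)=|X(\xi)|$. The vectors $A_\nu,B_\nu,F_\nu,W_\nu$ are
\begin{align*}
A&=qt-p, & B&=q^d\bigl(f(t)-f(r)-f'(r)(t-r)\bigr),\\
F&=\frac{e^{d-1}B+(d-1)A}{q}, & W&=\frac{wB+(d-1)A+p\,(1-uA)}{q^d}.
\end{align*}
In coordinates, $A=(-p,q,0)$, $B=(\Psi,-q\Phi_1,q^d)$, and
\begin{align*}
F&=\left(\frac{e^{d-1}\Psi-(d-1)p}{q},\ \ d-1-e^{d-1}\Phi_1,\ \ (eq)^{d-1}\right),\\
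W&=\left(\frac{w\Psi+p^2u-(d-2)p}{q^d},\ \ -\frac{w\Phi_1+pu-(d-1)}{q^{d-1}},\ \ w\right).
\end{align*}

\begin{lemma}\label{L2}
The coordinates of $A,B,F,W$ have a common denominator $M_\nu=q^{o(1)}$.
\end{lemma}

\begin{proof}
Regard all quantities as sequences indexed by $\nu$. The sequences of rational numbers with
denominators $q_\nu^{o(1)}$ form a ring $R$, and we must show that the coordinates lie in $R$.
This ring contains all integer sequences, all rational constants and, by (\ref{growth}), $1/k$.
Hence it contains $e,u,w,\Phi_j,\Psi$. Only the three coordinates written as fractions remain.

By (\ref{e}), the substitution $(x,y)=(ep,eq)$ maps $I^n$ into $q^nR$. Apply it to the congruence
$\Psi(x,y)\equiv(d-1)x\pmod I$, to (\ref{c1}) and to (\ref{c2}). The forms are homogeneous and the terms
with $m$ in (\ref{uw}) lie in $q^dR$, so we obtain
\begin{align*}
e\bigl(e^{d-1}\Psi-(d-1)p\bigr)&\in qR,\\
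w\Phi_1+pu-(d-1)&\in q^{d-1}R,\\
e\bigl(w\Psi+p^2u-(d-2)p\bigr)&\in q^dR .
\end{align*}
Finally, $(1-ep)^d\in q^dR$ shows that $e$ is invertible modulo $q^dR$. So the outer factor $e$ can be
removed from the first and third lines.
\end{proof}

\subsection{Bounds for $A_\nu$, $B_\nu$ and $F_\nu$}

\begin{lemma}\label{L3}
One has
\begin{align*}
|A|&\ll q, & |B|&\ll q^d, & |F|&\ll q^{d-1+\delta},\\
L(A)&\ll q^{-\tau}, & L(B)&\ll q^{d-2-2\tau}, & L(F)&\ll q^{-1-\tau}.
\end{align*}
\end{lemma}

\begin{proof}
The bounds for $|A|$ and $|B|$ hold because $r\in J$. Next, $L(A)=q(\xi-r)$, and
$L(B)\ll q^d(\xi-r)^2$ by Taylor's formula, where $\xi-r\le2q^{-1-\tau}$ by (\ref{xi}).
Since $e^{d-1}\le q^\delta$, the definition of $F$ now gives $|F|\ll q^{d-1+\delta}$ and
$$
L(F)\ll q^{\delta+d-3-2\tau}+q^{-1-\tau}\ll q^{-1-\tau}. \qedhere
$$
\end{proof}

\subsection{Bounds for $W_\nu$}

\begin{lemma}\label{L4}
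One has $w\ne0$, $\ |W|\ll q^{\tau-d+2}$ and $L(W)\ll q^{\delta-2-2\tau}$.
\end{lemma}

\begin{proof}
Put $\Delta=w\Phi_2+(d-1)u$. On inserting (\ref{uw}) the terms with $m$ cancel, and homogeneity
gives $\Delta=eD(ep,eq)$. Hence, by (\ref{c3}) and (\ref{growth}),
\begin{equation}\label{Delta}
|\Delta|\ll q^{1/\tau}\bigl(q^{1+1/\tau}\bigr)^{d-2}=q^{d-2+\delta}.
\end{equation}
This is $o(u)$, so (\ref{phi2}) yields $|w|\asymp q^{\tau-d+2}$. The definition of $W$ then gives
$|W|\ll|w|+uq^{2-d}\ll q^{\tau-d+2}$.

We first evaluate $W$ at $s=r_{\nu+1}=r+1/(qu)$. Here $A(s)=1/u$, and Taylor's formula gives
$B(s)=\Phi_2u^{-2}+O(q^{d-3}u^{-3})$. Therefore
$$
W(s)=\frac{\Delta}{q^du^2}+O\left(\frac{|w|}{q^3u^3}\right).
$$
The first term is $O(q^{\delta-2-2\tau})$ by (\ref{Delta}), and the second is $O(q^{-d-1-2\tau})$.
Finally, by (\ref{xi}) for the index $\nu+1$,
$$
|W(\xi)-W(s)|\ll|W|\,(\xi-s)\ll q^\tau q_{\nu+1}^{-1-\tau}\le q^{-\tau^2}\le q^{-2-2\tau},
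$$
because $\tau>4$.
\end{proof}

\subsection{End of the proof}

Multiply the four vectors with index $\nu$ by $M_\nu$, and arrange the results in the order
$$
\dots,\ A_\nu,\ F_\nu,\ B_\nu,\ W_\nu,\ A_{\nu+1},\ \dots
$$
This gives an unbounded sequence of integer vectors $X_1,X_2,\dots$, in each of which the last two
coordinates are not both zero. By Lemmas \ref{L2}--\ref{L4} and (\ref{growth}),
$$
L(X_i)\le q_\nu^{-\beta+o(1)},\qquad |X_{i+1}|\le q_\nu^{\alpha+o(1)},
$$
with the following exponents:
$$
\begin{array}{c|cccc}
X_i & M_\nu A_\nu & M_\nu F_\nu & M_\nu B_\nu & M_\nu W_\nu\\ \hline
\beta & \tau & \tau+1 & 2\tau-d+2 & 2\tau+2-\delta\\
\alpha & d-1+\delta & d & \tau-d+2 & \tau
\end{array}
$$
The four ratios $\beta/\alpha$ are exactly the four terms in (\ref{om}). So for any
$\omega$ with $0<\omega<\omega_d(\tau)$ there is $i_0$ such that
$L(X_i)\le|X_{i+1}|^{-\omega}$ for all $i\ge i_0$.

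Given $t\ge|X_{i_0}|$, take the least $i\ge i_0$ with $|X_{i+1}|>t$. Then $|X_i|\le t$, and for the
vector $(\xi,f(\xi))$ we get
$$
\psi^*(t)\le L(X_i)\le|X_{i+1}|^{-\omega}<t^{-\omega}.
$$
Thus $\hat\omega^*((\xi,f(\xi)))\ge\omega$. Letting $\omega$ tend to $\omega_d(\tau)$ proves
Theorem \ref{T3}. \hfill$\Box$

\end{document}
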